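# Consistency of Hill Estimators in Preferential Attachment Models: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For iid data, the Hill estimator is consistent along every intermediate sequence exactly when the tail is regularly varying. We prove the corresponding theorem for preferential attachment, with any non-decreasing attachment function $f$ and any fixed number of edges per node. The Hill estimator of the degrees is consistent along every intermediate sequence if and only if $f(j)/j$ has a finite positive limit. The convergence is then almost sure and uniform in the number of order statistics, which is more than holds for iid data. Strong consistency of the minimum distance estimator follows. For linear attachment we also determine the limit laws of the Hill estimator over the whole intermediate range.

## 1. Introduction.

In a preferential attachment model, each arriving node links to an earlier node of degree $j$ with probability proportional to $f(j)$. When $f$ grows linearly, the degrees follow a power law (Krapivsky and Redner 2001). Its index $\alpha$ is usually estimated by applying the estimator of Hill (1975) to the $k$ largest of the $n$ degrees, often with $k$ chosen by the minimum distance method of Clauset et al. (2009).

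For iid data the scope of the Hill estimator is known exactly. Call $k_n$ *intermediate* if $k_n\to\infty$ and $k_n/n\to0$. Mason (1982) showed that the estimator converges in probability to a finite positive constant along every intermediate sequence if and only if the tail is regularly varying. Almost sure convergence calls for the further condition $k_n/\log\log n\to\infty$ (Deheuvels et al. 1988).

For network data, Wang and Resnick (2017) proved convergence in probability when $f(j)=j+\delta$, each node brings one edge and $\liminf k_n/\sqrt{n\log n}>0$. That version of their paper leaves open a variant with self loops, Model B. Wang and Resnick (2020) treat a directed model. For $f(j)=j$, Brightwell and Luczak (2010) give concentration of the degree counts down to polylogarithmic size. The most recent results concern $f(j)=j+\delta$ with $m\ge1$ edges per node. Wang (2026a) proved asymptotic normality for $k_n=o(n^{2/(2+\alpha)})$. Wang (2026b) found the limits at the scale $k_n\asymp n^{2/(2+\alpha)}$ and the limit law of the minimum distance estimator. We know the first of these two papers only through the account in the second.

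Our main result, Theorem 8, is the analogue of Mason's theorem. For non-decreasing $f$, any $m$ and any initial graph, three statements are equivalent:

- $f(j)/j$ has a finite positive limit;
- the Hill estimator converges in probability to a finite positive constant along every intermediate sequence;
- it does so almost surely and uniformly as $k\to\infty$, $k/n\to0$.

No rate is imposed on $k$ or on the convergence of $f(j)/j$, and no Malthusian parameter need exist. To our knowledge, the extension beyond $f(j)=j+\delta$, the uniform almost sure convergence and the converse are all new. A second result, Theorem 10, extends the distribution theory for $f(j)=j+\delta$ to $k_n\gg n^{2/(2+\alpha)}$.

After some notation, Section 2 defines the models and Section 3 collects three tools. Section 4 embeds the network in continuous time and derives the asymptotics of its tail counts. Section 5 proves the characterization and applies it to the minimum distance method. Section 6 gives the limit laws.

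### 1.1 Background

Let $D_{(1)}(n)\ge\dots\ge D_{(n)}(n)$ be the ordered degrees, and let $N_{>y}(n)$ count the degrees exceeding $y$. The Hill estimator is
$$H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}(n)}{D_{(k+1)}(n)}=\frac1k\int_{D_{(k+1)}(n)}^\infty N_{>y}(n)\frac{dy}{y}.\tag{1.1}$$
We have $jH_{j,n}-(j-1)H_{j-1,n}=j\log(D_{(j)}(n)/D_{(j+1)}(n))$. Hence $jH_{j,n}$ is non-decreasing in $j$, and for $k<l$,
$$\log\frac{D_{(k+1)}(n)}{D_{(l+1)}(n)}=H_{l,n}-H_{k,n}+\sum_{j=k}^{l-1}\frac{H_{j,n}}{j+1}.\tag{1.2}$$
Put $\nu_\alpha(y,\infty]=y^{-\alpha}$. The letter $C$ denotes a finite constant that may change from line to line, and "whp" means with probability tending to one.

## 2. Preferential Attachment Models.

### 2.1 Model setup.

Fix $m\ge1$ and $f:\{m,m+1,\dots\}\to(0,\infty)$. Start from $n_0\ge1$ nodes with given degrees, all at least $m$. To pass from stage $n$ to stage $n+1$, make $m$ successive *draws*. Each draw selects one of the $n$ nodes with probability proportional to $f$ of its current degree, and raises that degree by one. Then node $n+1$ is added with degree $m$. At every moment,
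$$\text{total degree}=2m\times(\text{number of nodes})+O(1).\tag{2.1}$$

The offset $\delta$ of Wang and Resnick (2017) is absorbed into $f$. Their Model A has $m=1$ and initial degree list $(2)$. Their Model B has $m=1$ and initial list $(2,1)$. Here the last entry represents the incoming node, which forms a loop if it is drawn. Deleting this entry from stage $n+1$ gives their graph $G(n)$, and does not change the Hill estimator for $k<n$.

### 2.2 Power-law tails.

The central condition is
$$f(j)/j\to\gamma\in(0,\infty).\tag{L}$$
Under (L), define
$$\rho(z)=\sum_{j\ge m}\prod_{l=m}^j\frac{f(l)}{z+f(l)},\qquad\lambda=\inf\{z>0:\rho(z)\le m\},\qquad\alpha=\frac\lambda\gamma .$$
The $j$th product is $j^{-z/\gamma+o(1)}$. So $\rho(z)$ is infinite for $0<z<\gamma$ and finite for $z>\gamma$. It is strictly decreasing where finite and tends to $0$. Thus $\gamma\le\lambda<\infty$. Put
$$p_{>y}=\prod_{m\le l\le y}\frac{f(l)}{\lambda+f(l)},\qquad p_j=p_{>j-1}-p_{>j}.$$
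By (L), $p_{>y}$ is regularly varying with index $-\alpha$. Proposition 5 shows that $(p_j)$ is the limiting degree distribution.

For $f(j)=j+\delta$, telescoping gives $\rho(z)=(m+\delta)/(z-1)$, so $\alpha=\lambda=2+\delta/m$. In general the Malthusian equation $\rho(z)=m$ may have no root. This happens if $f(j)=j(1-2/\log j)$ for large $j$ and $f(m)$ is small enough. Then $\alpha=1$, and our results still apply.

## 3. Preliminaries: Birth Processes and a Convolution Equation.

### 3.1 Passage times.

A birth process with rates $f(j)$, started at $m$, first exceeds $x$ at time $S(x)=\sum_{m\le j\le x}E_j/f(j)$, where the $E_j$ are iid unit exponentials. Put
$$\Phi(x)=\sum_{m\le j\le x}\frac1{f(j)},\qquad Y(x)=S(x)-\Phi(x).$$
This centering is standard; see Dereich and Mörters (2009).

**Lemma 1.** *Under (L), $Y(x)$ converges a.s. to a finite limit $Y(\infty)$, and $\mathbf E\sup_xe^{-zY(x)}<\infty$ for all $z>0$.*

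*Proof.* Since $\sum f(j)^{-2}<\infty$, the martingale $Y$ is bounded in $L^2$. Also,
$$\mathbf Ee^{-zY(x)}=\prod_{m\le j\le x}\frac{e^{z/f(j)}}{1+z/f(j)}\le\exp\Big(\frac{z^2}2\sum_jf(j)^{-2}\Big).$$
Apply Doob's $L^2$ inequality to the submartingale $e^{-zY(x)/2}$. ∎

### 3.2 A strong law.

**Lemma 2.** *If $V_i\ge0$ are iid with finite mean, then $r^{-1}\#\{i:i\le rV_i\}\to\mathbf EV_1$ a.s. as $r\to\infty$.*

*Proof.* The count is a sum of independent indicators with mean $\mathbf E\lfloor rV_1\rfloor$, so its variance is $O(r)$. Chebyshev's inequality and Borel–Cantelli give convergence along the squares. The count is monotone in $r$, which gives the full limit. ∎

### 3.3 Positive solutions of a convolution equation.

**Theorem 3** (Deny 1960). *Let $\mu$ be a positive Radon measure on $\mathbb R$ whose support generates $\mathbb R$ as a closed group. Every continuous $h\ge0$ with $h=h*\mu$ is a non-negative linear combination of the functions $e^{zt}$ for which $z$ is real and $\int e^{-zu}\mu(du)=1$. In particular, $h=0$ if there is no such $z$.*

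## 4. Embedding Process.

### 4.1 Embedding.

We use the embedding of Athreya et al. (2008), as Wang and Resnick (2017) do. Let $E_{i,j}$ be iid unit exponentials. Node $i$ stays at degree $j$ for time $E_{i,j}/f(j)$ and then jumps to $j+1$. The initial nodes start at time $T_1=\dots=T_{n_0}=0$. At every $m$th jump of the whole system a new node starts with degree $m$. Let $T_n$ be the starting time of node $n$.

Each jump belongs to a given node with probability proportional to that node's rate. So the degrees at the times $T_n$ have the law of the model, jointly in $n$, and we identify the two.

Let $Z(t)$ be the number of nodes at time $t$, let $Z_x(t)$ be the number with degree greater than $x$, and let $\Lambda(t)$ be the total jump rate. Thus $Z_{m-1}=Z$ and $N_{>x}(n)=Z_x(T_n)$. If $S_i(x)$ is the age at which node $i$ first exceeds $x$, then
$$Z_x(t)=\#\{i:T_i+S_i(x)\le t\}.\tag{4.1}$$
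For $i>n_0$ the processes $S_i$ are iid copies of $S$. They are not independent of the sequence $(T_i)$, and we shall not need them to be.

### 4.2 Asymptotic properties.

#### 4.2.1 Growth of the network.

**Lemma 4.** *Suppose $\inf f>0$ and $f(j)=O(j)$. There are constants $0<c_0<C_0$ for which the following holds a.s. Every sequence $t_r\to\infty$ has a subsequence along which*
$$Z_j(t_r+\cdot)/Z(t_r)\to h_j\quad\text{locally uniformly on }\mathbb R,\ \text{for all }j\ge m-1 .$$
*The function $h=h_{m-1}$ satisfies $e^{c_0u}\le h(t+u)/h(t)\le e^{C_0u}$ for $u\ge0$. For $j\ge m$,*
$$h_j'=f(j)(h_{j-1}-h_j),\qquad h_j(t)=\mathbf E\,h(t-S(j)),\tag{4.2}$$
*where the expectation is over $S(j)$ only.*

*Proof.* By (2.1), $\Lambda/Z$ is bounded away from $0$ and $\infty$, so there is no explosion. Put $I(t)=\int_0^t\Lambda(u)\,du$. By the strong law for martingales, a counting process with intensity at most $\Lambda$ differs from its compensator by $o(I(t))$ a.s. Hence
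$$mZ(t)\sim I(t),\qquad Z_j(t)=\int_0^tf(j)(Z_{j-1}-Z_j)\,du+o(Z(t)).\tag{4.3}$$
So $I'/I$ eventually lies in a fixed interval $[c_0,C_0]$. The integrands in (4.3) are at most $\Lambda$. Arzelà–Ascoli and a diagonal argument now give the limits, the bounds on $h$ and the differential equation.

Since $0\le h_j\le h$ and $h(-\infty)=0$, the equation integrates to $h_j(t)=\int_0^\infty f(j)e^{-f(j)u}h_{j-1}(t-u)\,du$. Iterating gives the second formula in (4.2). ∎

For $m=1$ under a Malthusian condition, the next result is contained in Nerman (1981) and Rudas et al. (2007). Our proof does not need that condition.

**Proposition 5.** *Under (L), a.s. $Z(t+u)/Z(t)\to e^{\lambda u}$ locally uniformly in $u$, and $N_{>j}(n)/n\to p_{>j}$ for all $j$.*

*Proof.* Since $p_{>j}=\mathbf Ee^{-\lambda S(j)}$, it suffices to show that every limit $h$ in Lemma 4 equals $e^{\lambda t}$. By (2.1) and Fatou's lemma,
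$$g:=2mh-\sum_{j\ge m}j(h_{j-1}-h_j)=mh-\sum_{j\ge m}h_j\ge0 .$$
Split $f(j)$ as $\gamma j+(f(j)-\gamma j)$. The first part contributes $2m\gamma Z+O(1)$ to $\Lambda$. The second part is $o(j)$, so by (2.1) we may pass to the limit in it term by term. Therefore, locally uniformly,
$$\frac{\Lambda(t_r+\cdot)}{Z(t_r)}\to2m\gamma h+\sum_j(f(j)-\gamma j)(h_{j-1}-h_j)=\gamma g+\sum_{j\ge m}h_j' .$$
Integrate this and use $I\sim mZ$. We get $g(t)-g(s)=\gamma\int_s^tg$, so $g(t)=g(0)e^{\gamma t}$. By (4.2),
$$h=h*\mu+\frac{g(0)}me^{\gamma t},\qquad\mu=\frac1m\sum_{j\ge m}\mathbf P(S(j)\in\cdot).\tag{4.4}$$
The measure $\mu$ has support $[0,\infty)$. Its Laplace transform is $\rho(z)/m$ for $z>0$ and is infinite for $z\le0$.

If $g(0)=0$, then Theorem 3 and $h(0)=1$ give $h(t)=e^{zt}$ with $\rho(z)=m$. Hence $z=\lambda$.

If $g(0)>0$, iterating (4.4) gives
$$h(t)\ge\frac{g(0)}me^{\gamma t}\sum_{i\ge0}(\rho(\gamma)/m)^i .$$
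So $\rho(\gamma)<m$. Consequently $\lambda=\gamma$, and $\rho(z)=m$ has no root. The difference of the two sides of the last display is a non-negative solution of the homogeneous equation, so it vanishes by Theorem 3. Again $h(t)=e^{\lambda t}$. ∎

#### 4.2.2 Tail counts.

Put $Y_i(x)=S_i(x)-\Phi(x)$, $\kappa=\mathbf Ee^{-\lambda Y(\infty)}$ and
$$\bar Z(s)=\#\{i:T_i+\inf_xY_i(x)\le s\}.$$
By (4.1), $Z_x(t)\le\bar Z(t-\Phi(x))$ for all $x$ and $t$.

**Proposition 6.** *Under (L), a.s. $\bar Z$ is finite everywhere, $\bar Z(s)/Z(s)$ has a finite positive limit as $s\to\infty$, and*
$$\frac{Z_x(t)}{Z(t-\Phi(x))}\to\kappa\qquad\text{as }x\to\infty,\ t-\Phi(x)\to\infty .$$

*Proof.* Let $W_i$ be real random variables, iid for $i>n_0$ with the law of $W$, where $\mathbf Ee^{-2\lambda W}<\infty$. They may depend on $(T_i)$ in any way. We first prove a law of the type found in Nerman (1981):
$$\#\{i:T_i+W_i\le s\}\sim Z(s)\,\mathbf Ee^{-\lambda W}\quad\text{a.s.}\tag{4.5}$$
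Node $i$ is counted exactly when $i\le Z(s-W_i)$. For $K>0$ and $0<\varepsilon<1$, let
$$V_i^-=(1-\varepsilon)e^{-\lambda W_i}\mathbf 1_{\{|W_i|\le K\}},$$
$$V_i^+=(1+\varepsilon)e^{-\lambda(W_i\wedge K)}\mathbf 1_{\{W_i\ge-K\}}+2e^{-2\lambda W_i}\mathbf 1_{\{W_i<-K\}}.$$
Proposition 5 implies that for large $s$ we have $Z(s+u)\le2e^{2\lambda u}Z(s)$ for all $u\ge0$. Together with the locally uniform convergence, this gives, for large $s$ and all $i$ simultaneously,
$$Z(s)V_i^-\le Z(s-W_i)\le Z(s)V_i^+ .$$
Apply Lemma 2 with $r=Z(s)$; the initial nodes contribute only $O(1)$. Letting $\varepsilon\to0$ and $K\to\infty$ proves (4.5).

By Lemma 1, we may take $W_i=\inf_{x\ge x_0}Y_i(x)$ or $W_i=\sup_{x\ge x_0}Y_i(x)$. The first choice with $x_0=0$ gives the claims on $\bar Z$. For $x\ge x_0$, the two resulting counts at $s=t-\Phi(x)$ enclose $Z_x(t)$. As $x_0\to\infty$, both constants in (4.5) tend to $\kappa$ by dominated convergence. ∎

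## 5. Consistency of Hill Estimator.

### 5.1 Heuristics.

Under (L), the degree of node $i$ behaves roughly like $(n/i)^{1/\alpha}$ times a random factor. Wang and Resnick (2017) observed this for $f(j)=j+\delta$, but the random factors kept them from analyzing the order statistics. Proposition 6 counts the nodes without sorting them. The random factors then contribute only the constant $\kappa$, which cancels in (1.1).

For the converse, $Z_x$ is roughly the growth curve $Z$ delayed by $\Phi(x)$. A Pareto tail at all times should therefore force $\Phi$ to be logarithmic. The proofs below do not rely on these remarks.

### 5.2 Convergence of the tail empirical measure.

**Theorem 7.** *Assume (L); $f$ need not be monotone. Almost surely, as $k\to\infty$ and $k/n\to0$ in any manner,*
$$\frac1kN_{>yD_{(k+1)}(n)}(n)\to y^{-\alpha}\quad\text{for all }y>0,\qquad H_{k,n}\to\frac1\alpha .$$

*Proof.* Fix an outcome for which Propositions 5 and 6 hold; constants may depend on it. Put $t=T_n$, $x=D_{(k+1)}(n)$ and $s=t-\Phi(x)$. Then
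$$Z_x(t)\le k<Z_{x-1}(t).$$
Since $k/n\to0$ and every $p_{>j}$ is positive, $x\to\infty$. Since $k<\bar Z(s+1/f(x))$ and $k\to\infty$, also $s\to\infty$. Propositions 5 and 6 applied to the display now give $k\sim\kappa Z(s)$.

By (L), $\Phi(yx)-\Phi(x)\to\gamma^{-1}\log y$. Hence
$$\frac{Z_{yx}(t)}k\sim\frac{Z(s-\gamma^{-1}\log y+o(1))}{Z(s)}\to y^{-\lambda/\gamma}=y^{-\alpha}.$$

It remains to dominate the integrand in (1.1). The function $\bar Z$ vanishes on a left half-line, and $\bar Z(s+1)/\bar Z(s)\to e^\lambda$. Therefore $\bar Z(s-u)\le Ce^{-\lambda u/2}\bar Z(s)$ for large $s$ and all $u\ge0$. Also, $\Phi(yx)-\Phi(x)\ge(2\gamma)^{-1}\log y-1$ for large $x$ and all $y\ge1$. So $Z_{yx}(t)/k\le Cy^{-\alpha/4}$ on $[1,\infty)$, and dominated convergence gives
$$H_{k,n}=\int_1^\infty\frac{Z_{yx}(t)}k\frac{dy}y\to\frac1\alpha .\qquad∎$$

### 5.3 Characterization of consistency.

**Theorem 8.** *Let $f$ be non-decreasing. The following are equivalent.*

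*(a) $f(j)/j$ converges to a limit $\gamma\in(0,\infty)$.*

*(b) There is a constant $\theta\in(0,\infty)$ such that $H_{k_n,n}\to\theta$ in probability for every intermediate sequence $k_n$.*

*(c) There is a constant $\theta\in(0,\infty)$ such that, almost surely,*
$$\lim_{K\to\infty}\ \sup_{(k,n):\,K\le k\le n/K}|H_{k,n}-\theta|=0 .$$

*When they hold, $\theta=1/\alpha=\gamma/\lambda$.*

*Proof.* Theorem 7 shows that (a) implies (c) with $\theta=1/\alpha$, and (c) clearly implies (b). Assume (b). Non-integer ranks and stages are rounded up.

By passing to subsequences, $H_{k,n}\to\theta$ in probability whenever $k\to\infty$ and $k/n\to0$. Since $jH_{j,n}$ is monotone in $j$, this convergence is uniform over ranks between $k$ and $ck$, for fixed $c>1$. So (1.2) gives
$$D_{(k)}(n)/D_{(ck)}(n)\to c^\theta\quad\text{in probability}.\tag{5.1}$$

*Step 1. The network grows at an exponential rate.* By Jensen's inequality and (2.1), on the event $\{N_{>m}(n)\le\varepsilon n\}$ with $\varepsilon$ small,
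$$H_{\sqrt\varepsilon n,n}\le\sqrt\varepsilon\log(C/\varepsilon).$$
In view of (b), for each $\eta>0$ there is thus an $\varepsilon>0$ with $\mathbf P(N_{>m}(n)>\varepsilon n)\ge1-\eta$ for all large $n$.

Whp, fewer than $\varepsilon n/3$ of the first $n$ nodes have $E_{i,m}\le\varepsilon/4$. If this holds and $N_{>m}(n)>\varepsilon n$, then some node $i>\varepsilon n/2$ with $E_{i,m}>\varepsilon/4$ has jumped by time $T_n$. Hence, for large $n$,
$$\mathbf P\Big(T_n-T_{\varepsilon n/2}>\frac{\varepsilon}{4f(m)}\Big)\ge1-2\eta .$$
As $\eta$ is arbitrary, $T_n\to\infty$ a.s.

In the other direction, given the past, $T_{n+1}-T_n$ is dominated by a sum of $m$ independent exponentials of rate $nf(m)$. With $t_n=\mathbf ET_n$, the two bounds give
$$C^{-1}\log(n'/n)-C\le t_{n'}-t_n\le C\log(n'/n)+C,\qquad n'\ge n\ge n_0 .\tag{5.2}$$
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $t_n/\log n$. Both lie in $(0,\infty)$.

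*Step 2. Hitting times are tight around their means.* Let $T(k,x)$ be the first time that $Z_x\ge k$. It is integrable, being at most $T_k+\max_{i\le k}S_i(x)$. Put $t(k,x)=\mathbf ET(k,x)$. We claim that, uniformly in $n$, $k$ and $x$,
$$\mathbf E|T_n-t_n|\le C,\qquad\mathbf E|T(k,x)-t(k,x)|\le C.\tag{5.3}$$

We adapt an argument of Dekking and Host (1991). Let $\sigma$ be the first time at which $2n_0$ nodes have degree at least the largest initial degree. Then $\mathbf E\sigma<\infty$. At time $\sigma$, start two independent copies of the system from the initial configuration. Match their nodes with distinct nodes of the original that have at least the same degree.

Since $f$ is non-decreasing, we can couple the systems so that whenever a node of a copy jumps, its partner jumps too. After the copies have made $J_1$ and $J_2$ jumps, the original has added at least $\lfloor J_1/m\rfloor+\lfloor J_2/m\rfloor$ nodes. So each new node of a copy can be given an unused partner, and the matching persists.

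If $\tau$ is either hitting time in (5.3), it follows that $\tau\le\sigma+\min(\tau',\tau'')$, where $\tau',\tau''$ are iid copies of $\tau$. Taking expectations gives $\mathbf E|\tau'-\tau''|\le2\mathbf E\sigma$, which proves (5.3).

Now fix $x$ and $L>1/\mathbf P(S(x)\le1)$. By the law of large numbers, $T_k\le T(k,x)\le T_{Lk}+1$ whp as $k\to\infty$. With (5.2) and (5.3), this yields
$$t(k,x)=t_k+O(1)\quad\text{for each fixed }x.\tag{5.4}$$

*Step 3. Ranks can be exchanged for degrees.* Fix $c>1$, $0<u<c^\theta<v$ and $0<\varepsilon<1$. We claim that, whp as $k,x\to\infty$,
$$T(k,ux)-\varepsilon\le T(ck,x)\le T(k,vx)+\varepsilon .\tag{5.5}$$
Put $\tau=T(ck,x)$, and call stage $n$ *good* if $u<D_{(k)}(n)/D_{(ck)}(n)<v$. If $n$ is good and $T_n\ge\tau$, then $T(k,ux)\le T_n$. If $n$ is good and $T_n<\tau$, then $T(k,vx)>T_n$. So it suffices to find a good stage within time $\varepsilon$ on each side of $\tau$.

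Choose a deterministic $n_1$ with $|t_{n_1}-\mathbf E\tau|\le C$. By (5.2) and (5.3),
$$[\tau-1,\tau+1]\subset[T_{n_1/L},T_{Ln_1}]$$
with probability as close to one as we wish, once $L$ is a large constant. The total degree at time $\tau$ exceeds $kx$, so (2.1) shows that $k/n_1\to0$. By (5.1), the probability that $n$ is not good tends to zero uniformly over $n_1/L\le n\le Ln_1$.

Recall the bound on $T_{n+1}-T_n$ from Step 1. It shows that, within this range of $n$, the total length of the intervals $[T_n,T_{n+1})$ with $n$ not good tends to zero in mean. It also shows that the longest of all the intervals tends to zero in probability. This proves (5.5).

*Step 4. A lower bound on the increments of $\Phi$.* For $v>1$ and integer $x$, put $\Delta_v(x)=\Phi(vx)-\Phi(x)$. Consider the $r$th node to exceed $x$, where $x$ is above the initial degrees. By the strong Markov property, its further passage time beyond $vx$ has mean $\Delta_v(x)$ and variance at most $\Delta_v(x)/f(x)$. We show that
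$$\liminf_{x\to\infty}\Delta_v(x)\ge(\ell_+/\theta)\log v.\tag{5.6}$$

Suppose $\Delta_v(x)\to\Delta<\infty$ along a sequence. Then $f$ is unbounded, so the variance tends to zero along it. Take $1+\varepsilon<c<v^{1/\theta}$. By Markov's inequality, whp at least $k$ of the first $(1+\varepsilon)k$ nodes to exceed $x$ have passage time at most $\Delta+\varepsilon$. With (5.5), whp
$$T(ck,x)\le T(k,vx)+\varepsilon\le T((1+\varepsilon)k,x)+\Delta+2\varepsilon .$$
Put $c_1=c/(1+\varepsilon)$. Apply the last bound $J$ times and use (5.3). For large $x$ in the sequence and all large $k$,
$$t(c_1^Jk,x)-t(k,x)\le J(\Delta+2\varepsilon)+C,$$
where $C$ does not depend on $J$. Summing along a geometric sequence of ranks and using (5.4), we obtain $\ell_+J\log c_1\le J(\Delta+2\varepsilon)+C$. Now let $J\to\infty$, $\varepsilon\to0$ and $c\uparrow v^{1/\theta}$ to get (5.6).

Since $\Delta_2(x)\le x/f(x)$, (5.6) shows that $f(j)=O(j)$. So Lemma 4 applies. By (4.2), a.s. for each $x$,
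$$Z_x(t+1)\le2e^{C_0}Z_x(t)\quad\text{for all large }t.\tag{5.7}$$

*Step 5. An upper bound on the increments of $\Phi$.* We show that for $u>1$,
$$\limsup_{x\to\infty}\Delta_u(x)\le(\ell_-/\theta)\log u.\tag{5.8}$$
Suppose $\Delta_u(x)\ge\Delta>0$ along a sequence. Along it $f(x)\Delta_u(x)\to\infty$, whether or not $f$ is bounded. By Chebyshev's inequality, the probability that a passage from $x$ to $ux$ takes less than $(1-\varepsilon)\Delta$ tends to zero.

Take $c>u^{1/\theta}$, and let first $k\to\infty$ and then $x\to\infty$. By (5.5) and (5.7), whp every node above $ux$ at time $T(k,ux)$ is among the first $3ce^{C_0}k$ nodes to exceed $x$. By Markov's inequality, whp at most $\varepsilon k$ of these have passage time less than $(1-\varepsilon)\Delta$. Hence, whp,
$$T(ck,x)\ge T(k,ux)-\varepsilon\ge T((1-\varepsilon)k,x)+(1-\varepsilon)\Delta-\varepsilon .$$
The difference $T(ck,x)-T((1-\varepsilon)k,x)$ is non-negative, so the bound carries over to its mean, up to $o(1)$. Summing along a geometric sequence and using (5.4) gives
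$$\ell_-\log\frac c{1-\varepsilon}\ge(1-\varepsilon)\Delta-\varepsilon .$$
Let $\varepsilon\to0$ and $c\downarrow u^{1/\theta}$ to get (5.8).

*Step 6. Conclusion.* By (5.6) and (5.8), $\ell_-=\ell_+=:\ell$ and $\Delta_v(x)\to(\ell/\theta)\log v$ for every $v>1$. Monotonicity of $f$ gives
$$\frac{\lfloor vx\rfloor-x}{f(\lfloor vx\rfloor)}\le\Delta_v(x)\le\frac{(v-1)x}{f(x)} .$$
Letting $x\to\infty$ and then $v\downarrow1$ shows that $j/f(j)\to\ell/\theta\in(0,\infty)$. This is (a). ∎

### 5.4 The minimum distance method.

Among the ranks $k<n$ with $H_{k,n}>0$, let $k^*$ be any minimizer of
$$d_k=\sup_{y\ge1}\Big|\frac1kN_{>yD_{(k+1)}(n)}(n)-y^{-1/H_{k,n}}\Big| .$$
Consistency of $1/H_{k^*,n}$ was proved for iid data by Bhattacharya et al. (2020). For $f(j)=j+\delta$, convergence in probability is due to Wang (2026b).

**Corollary 9.** *Under (L), almost surely $k^*\to\infty$, $k^*/n\to0$ and $1/H_{k^*,n}\to\alpha$.*

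*Proof.* The two functions compared in $d_k$ are monotone, and $y^{-\alpha}$ is continuous and vanishes at infinity. So Theorem 7 gives $d_{\lfloor\sqrt n\rfloor}\to0$, and hence $d_{k^*}\to0$.

Each jump of the empirical function at a point $y>1$ has size at most $2d_k$. There is such a jump of size at least $1/k$, so $k^*\to\infty$. Suppose $k^*\ge\varepsilon n$ infinitely often. By (2.1), $D_{(k^*+1)}(n)$ then equals a fixed $x$ along a subsequence. The jump at $y=1+1/x$ has size at least $p_{x+1}-o(1)$, and $p_{x+1}>0$. This is a contradiction. So $k^*/n\to0$, and Theorem 7 applies at $k=k^*$. ∎

## 6. Limit Distributions for Linear Attachment.

### 6.1 The limit laws.

Let $f(j)=j+\delta$ with $a=m+\delta>0$, so that $\alpha=2+\delta/m$. Let $k=k_n$ be intermediate. At integers $x\ge m$, $p_{>x}$ agrees with
$$\bar p(x)=c_*\frac{\Gamma(x+1+\delta)}{\Gamma(x+1+\delta+\alpha)},\qquad c_*=\frac{\Gamma(a+\alpha)}{\Gamma(a)} .$$
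Define $x_n\sim(c_*n/k)^{1/\alpha}$ by $n\bar p(x_n)=k$. Put
$$L(x)=\int_x^\infty p_{>y}\frac{dy}y,\qquad\tau_n=\frac{\sqrt k}{x_n},\qquad b=\frac{\alpha+\delta+1/2}{\alpha+1}.$$
Note that $\tau_n\to0$ exactly when $k=o(n^{2/(2+\alpha)})$.

Let $\Gamma_w$ denote a Gamma$(w,1)$ variable. Let $X,X'$ be iid copies of $\Gamma_a^\alpha/c_*$, which has mean one. Put
$$\beta=1+\frac1m,\qquad\omega=1-\beta\,\mathbf E[X\wedge X'],\qquad B=\mathbf E\big[(X\wedge X')\,|\log(X/X')|\big].$$
Let $(\xi,\eta)$ be centered Gaussian with
$$\operatorname{Var}\xi=\omega,\qquad\operatorname{Cov}(\xi,\alpha\eta)=\omega-\beta B/2,\qquad\operatorname{Var}(\alpha\eta)=2\omega-\beta B.\tag{6.1}$$

**Theorem 10.** *For every intermediate sequence there are random variables $(\xi_n,\eta_n)\Rightarrow(\xi,\eta)$ such that*
$$H_{k,n}=\frac nkL(J_n)+\frac{\eta_n}{\sqrt k}+o_P(k^{-1/2}),\qquad J_n=\Big\lceil x_n+\frac{\xi_n}{\alpha\tau_n}\Big\rceil .\tag{6.2}$$
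*Every intermediate sequence has a subsequence in one of the following cases.*

*(i) If $\tau_n\to0$, then $\sqrt k(H_{k,n}-1/\alpha)\Rightarrow N(0,\omega/\alpha^2)$.*

*(ii) If $\tau_n\to\tau\in(0,\infty)$ and $x_n-\lfloor x_n\rfloor\to\vartheta$, then*
$$\sqrt k(H_{k,n}-1/\alpha)\Rightarrow\eta+\tau\big(b+\vartheta-\lceil\vartheta+\xi/(\alpha\tau)\rceil\big).$$

*(iii) If $\tau_n\operatorname{dist}(x_n,\mathbb Z)\to\infty$, then $\sqrt k\big(H_{k,n}-\frac nkL(\lceil x_n\rceil)\big)\Rightarrow\eta$.*

*(iv) If $\tau_n\to\infty$ and $\alpha\tau_n(j_n-x_n)\to z\in\mathbb R$ for some integers $j_n$, then*
$$x_n(H_{k,n}-1/\alpha)\Rightarrow b-\mathbf 1_{\{\xi>z\}} .$$

Case (i) is due to Wang (2026a). The limits at the scale of case (ii), and the constant $b$, are in Wang (2026b). Gaussian limits with the covariance of Proposition 12 below also come from those papers. What we add is (6.2) on the whole range, and with it cases (iii) and (iv). We prove everything needed, since we require all intermediate sequences and all initial graphs. For the effect of rounding on iid data, see Matsui et al. (2013).

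### 6.2 Moment bounds.

Index the draws by $s\ge mn_0$, so that stage $n$ corresponds to $s=mn$. Let $\mathcal F_s$ be the history. The total weight $\Lambda_s=\alpha s+O(1)$ is deterministic. Hence each degree is a Markov chain on its own, moving from $d$ to $d+1$ with probability $(d+\delta)/\Lambda_s$. On unreachable states we cap this probability at one. The rising factorials $w^{(l)}=w(w+1)\cdots(w+l-1)$ of a node's weight $W_s$, which is its degree plus $\delta$, satisfy
$$\mathbf E\big[W_{mn}^{(l)}\mid W_s=w\big]=w^{(l)}\prod_{s\le s'<mn}(1+l/\Lambda_{s'}).\tag{6.3}$$

For bounded non-decreasing $\varphi$, put $F=\sum_i\varphi(D_i(n))$ and $M_s=\mathbf E[F\mid\mathcal F_s]$. Let $u_s(d)$ be the expectation of $\varphi(D_i(n))$ given degree $d$ at time $s$. By backward induction, $u_s$ is non-decreasing. The increment $M_{s+1}-M_s$ equals
$$g_s(d):=u_{s+1}(d+1)-u_{s+1}(d)\ge0,$$
evaluated at the degree of the drawn node, minus its conditional mean.

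**Lemma 11.** *Uniformly in $n$ and $y>0$:*

*(1) $\mathbf EN_{>y}(n)\le Cny^{-\alpha}$;*

*(2) $|\mathbf EN_{>y}(n)-np_{>y}|\le C$;*

*(3) $\operatorname{Var}(F\mid\mathcal F_s)\le\sum_i\operatorname{Var}(\varphi(D_i(n))\mid\mathcal F_s)$. In particular, $\operatorname{Var}N_{>y}(n)\le\mathbf EN_{>y}(n)$.*

*Proof.* (1) Take an integer $l>\alpha$. By (6.3), $\mathbf P(D_i(n)>y)\le\min\{1,C(n/i)^{l/\alpha}y^{-l}\}$. Sum over $i$.

(2) Let $e_j^s$ be the expected number of degrees above $j$ at time $s$, minus $sp_{>j}/m$. For $j\ge m$ put $q=(j+\delta)/\Lambda_s$. Since $(j+\delta)p_j=\alpha p_{>j}$,
$$e_j^{s+1}=(1-q)e_j^s+qe_{j-1}^s+\frac{p_{>j}}m\Big(\frac{\alpha s}{\Lambda_s}-1\Big).$$
The last term is at most $qC_1p_{>j}/(j+\delta)$ in absolute value, for some constant $C_1$. For large enough $C_2$, induction on $s$ gives
$$|e_j^s|\le C_2+C_1\sum_{l=m}^j\frac{p_{>l}}{l+\delta},$$
and the right side is bounded in $j$. Indeed, the bound holds initially and for $j=m-1$. The recursion preserves it when $q\le1$. When $q>1$, no node has degree $j$ or more at time $s$, so $|e_j^{s+1}|=(s+1)p_{>j}/m\le C_2$.

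(3) Suppose node $i$ is drawn with probability $q_i$, and let $g_i\ge0$ be the value of $g_s$ at its degree. The conditional variance of the increment of $M$ is
$$\sum_iq_ig_i^2-\Big(\sum_iq_ig_i\Big)^2\le\sum_iq_i(1-q_i)g_i^2 .$$
The right side is the sum of the corresponding variances for the individual nodes. Sum over the remaining draws and take conditional expectations. ∎

### 6.3 Gaussian limits for the tail counts.

**Proposition 12.** *Let $\phi_n$ be uniformly bounded non-decreasing functions on $(0,\infty)$ that vanish on a fixed neighborhood of $0$. Suppose $\phi_n\to\phi$ at the continuity points of $\phi$. Put $F_n=\sum_i\phi_n(D_i(n)/x_n)$ and $\psi(r)=\mathbf E\phi((X/r)^{1/\alpha})$. Then $(F_n-\mathbf EF_n)/\sqrt k$ is asymptotically centered normal with variance*
$$\sigma^2(\phi)=\int\phi^2\,d\nu_\alpha-\beta\int_0^\infty\psi(r)^2\,dr .$$
*Finitely many such sequences converge jointly, with covariances given by polarization. Moreover, $\omega=\sigma^2(\mathbf 1_{(1,\infty)})>0$.*

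*Proof.* Use the notation of Section 6.2 with $\varphi=\phi_n(\cdot/x_n)$. Put
$$U(r,d)=\mathbf E\phi\big(\Gamma_{d+\delta}(c_*r)^{-1/\alpha}\big),\qquad G(r,d)=U(r,d+1)-U(r,d),$$
so that $U(r,m)=\psi(r)$. If $s/(mk)\to r>0$, then (6.3) and the method of moments give $u_s(d)\to U(r,d)$ and $g_s(d)\to G(r,d)$ for each $d$.

By Proposition 5, the conditional law of the degree of the drawn node converges a.s. to $(p_{>d}/m)_{d\ge m}$. This is a probability vector because $\rho(\alpha)=m$, so the convergence is in total variation. Let $s_R=m\lfloor Rk\rfloor$. By bounded convergence, the predictable variation of $M/\sqrt k$ up to time $s_R$ tends a.s. to
$$\sigma_R^2=\int_0^R\Big\{\sum_dp_{>d}G^2-\frac1m\Big(\sum_dp_{>d}G\Big)^2\Big\}\,dr .\tag{6.4}$$
The increments of $M/\sqrt k$ are uniformly $O(k^{-1/2})$. The martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1) therefore gives $(M_{s_R}-\mathbf EF_n)/\sqrt k\Rightarrow N(0,\sigma_R^2)$. The same holds jointly for several sequences.

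Next we evaluate (6.4). For $\phi=\mathbf 1_{(y,\infty)}$, with $z=y(c_*r)^{1/\alpha}$,
$$G=\frac{z^{d+\delta}e^{-z}}{\Gamma(d+\delta+1)},\qquad\partial_rU=-\frac{d+\delta}{\alpha r}G .$$
The second identity extends to general $\phi$ by mixing over $y$. Put $P_l(r)=\sum_dp_dU(r,d)^l$ for $l=1,2$. Summation by parts gives
$$P_1=\psi+\sum_dp_{>d}G,\qquad P_2=\psi^2+\sum_dp_{>d}(2UG+G^2).$$
Using $(d+\delta)p_d=\alpha p_{>d}$, we obtain
$$(rP_1)'=\psi,\qquad(rP_2)'=\psi^2+\sum_dp_{>d}G^2,\qquad(rP_1^2)'=\psi^2-\Big(\sum_dp_{>d}G\Big)^2 .$$
Hence
$$\sigma_R^2=RP_2(R)+\frac1mRP_1(R)^2-\beta\int_0^R\psi^2\,dr .$$
Here $RP_1(R)=\int_0^R\psi\le\int\phi\,d\nu_\alpha<\infty$, so $RP_1(R)^2\to0$.

It remains to control the draws after $s_R$. By Lemma 11(3),
$$\mathbf E(F_n-M_{s_R})^2\le\mathbf E\sum_{i\le n}\varphi(D_i(n))^2-\mathbf E\sum_{i\le Rk}u_{s_R}\big(D_i(\lfloor Rk\rfloor)\big)^2 .$$
Apply Lemma 11(2) to the first sum, and Proposition 5 with Fatou's lemma to the second. This gives
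$$0\le\limsup_nk^{-1}\mathbf E(F_n-M_{s_R})^2\le\int\phi^2\,d\nu_\alpha-RP_2(R).\tag{6.5}$$
Let $d_R(r)$ be the least $d$ with $Rp_{>d}\le r$. Then $RP_2(R)=\int_0^RU(R,d_R(r))^2\,dr$. Since $d_R(r)\sim(c_*R/r)^{1/\alpha}$, the integrand tends to $\phi(r^{-1/\alpha})^2$ for almost every $r$. By Fatou's lemma, $\liminf_RRP_2(R)\ge\int\phi^2\,d\nu_\alpha$.

So the right side of (6.5) tends to zero and $\sigma_R^2\to\sigma^2(\phi)$. Letting $R\to\infty$ proves the convergence.

Finally, the integrand in (6.4) is $m$ times the variance of $G(r,\cdot)$ under $(p_{>d}/m)$. For $\phi=\mathbf 1_{(1,\infty)}$, the function $G(r,\cdot)$ is not constant, so $\sigma^2(\phi)>0$. In this case $\int\psi^2=\mathbf E[X\wedge X']$, so $\sigma^2(\phi)=\omega$. ∎

### 6.4 Proof of Theorem 10.

Write $N_{>y}=N_{>y}(n)$ and $D=D_{(k+1)}(n)$. Define
$$\xi_n=\frac{N_{>x_n}-\mathbf EN_{>x_n}}{\sqrt k},\qquad\eta_n=\frac1{\sqrt k}\int_{x_n}^\infty(N_{>y}-\mathbf EN_{>y})\frac{dy}y .$$

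*Step 1. The Gaussian pair.* By Lemma 11 and Minkowski's inequality, the part of $\eta_n$ coming from $y>Kx_n$ has $L^2$ norm at most $CK^{-\alpha/2}$. Apply Proposition 12 to $\mathbf 1_{(1,\infty)}$ and $\min(\log_+,\log K)$, and let $K\to\infty$. Then $(\xi_n,\eta_n)$ has a Gaussian limit, with the covariances associated with $\mathbf 1_{(1,\infty)}$ and $\log_+$.

With $A=\mathbf E[X\wedge X']$,
$$\mathbf E\int_0^{X\wedge X'}\log\frac{X'}r\,dr=A+\frac B2,\qquad\mathbf E\int_0^{X\wedge X'}\log\frac Xr\log\frac{X'}r\,dr=2A+B .$$
Also $\int\log_+\,d\nu_\alpha=1/\alpha$ and $\int\log_+^2\,d\nu_\alpha=2/\alpha^2$. These identities give (6.1).

*Step 2. The threshold.* Let $j=j(n)\sim x_n$ be integers, and put $z_n=\alpha\tau_n(j-x_n)$. The functions $\mathbf 1_{(j/x_n,\infty)}$ and $\mathbf 1_{(1,\infty)}$ have the same limit. So Proposition 12 and Lemma 11(2) give
$$N_{>j}=n\bar p(j)+\sqrt k\,(\xi_n+o_P(1)).$$
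Since $\bar p'(x)/\bar p(x)\sim-\alpha/x$, we also have $k-n\bar p(j)=\sqrt k\,z_n(1+o(1))$. Now
$$\{D\le j\}=\{N_{>j}\le k\},\qquad\{J_n\le j\}=\{\xi_n\le z_n\}.$$
As $\xi$ has no atoms, the symmetric difference of these two events has probability tending to zero.

Fix $\varepsilon$ and $K$, and apply this to the integers $j_l=\lceil x_n+l\varepsilon/\tau_n\rceil$ and $j_l-1$ for $|l|\le K$. Outside an event of vanishing probability, if $|\xi_n|\le\alpha K\varepsilon$, then either $D=J_n$ or both lie strictly between two consecutive $j_l$. In either case $|D-J_n|\le\varepsilon/\tau_n$. Hence
$$D/x_n\to1\ \text{in probability},\qquad\log(D/J_n)=o_P(k^{-1/2}).$$

*Step 3. The expansion.* By (1.1),
$$kH_{k,n}=nL(D)+\int_{x_n}^\infty(N_{>y}-np_{>y})\frac{dy}y+\int_D^{x_n}(N_{>y}-np_{>y})\frac{dy}y .$$
By Step 2, $nL(D)=nL(J_n)+o_P(\sqrt k)$. By Lemma 11(1) and (2), the first integral differs from $\sqrt k\,\eta_n$ by at most
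$$C\int_{x_n}^\infty\min(1,ny^{-\alpha})\frac{dy}y=O(\log k).$$
The second integral is $o_P(\sqrt k)$, because $D/x_n\to1$ in probability and $\mathbf E|N_{>y}-np_{>y}|\le C\sqrt k$ for $y\ge x_n/2$. This proves (6.2).

*Step 4. The four cases.* Stirling's formula gives
$$\bar p(x)=c_*x^{-\alpha}\Big\{1-\frac{\alpha(\delta+(\alpha+1)/2)}x+O(x^{-2})\Big\}.$$
Summing $L(j)=\sum_{l\ge j}\bar p(l)\log(1+1/l)$ yields $L(j)/\bar p(j)=1/\alpha+b/j+O(j^{-2})$. Since $n/k=1/\bar p(x_n)$,
$$\frac nkL(J_n)=\frac1\alpha+\frac{b+x_n-J_n}{x_n}+O_P(x_n^{-2}+k^{-1}).$$
Insert this in (6.2). In case (i) the limit is $\eta-\xi/\alpha$, which has variance $\omega/\alpha^2$ by (6.1). Case (ii) follows from the continuous mapping theorem. In case (iii), $J_n=\lceil x_n\rceil$ whp, and (6.2) applies directly. In case (iv), whp $J_n=j_n+\mathbf 1\{\xi_n>\alpha\tau_n(j_n-x_n)\}$, while $x_n-j_n\to0$ and $x_n/\sqrt k\to0$. ∎

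Theorem 8 settles consistency for all non-decreasing attachment functions. The distribution theory of this section is limited to $f(j)=j+\delta$, and we have no corresponding result under (L) alone.

## References

Athreya, K.B., Ghosh, A.P., Sethuraman, S. (2008). Growth of preferential attachment random graphs via continuous-time branching processes. *Proc. Indian Acad. Sci. Math. Sci.* 118, 473–494.

Bhattacharya, A., Chen, B., van der Hofstad, R., Zwart, B. (2020). Consistency of the PLFit estimator for power-law data. arXiv:2002.06870.

Brightwell, G., Luczak, M. (2010). Vertices of high degree in the preferential attachment tree. arXiv:1012.5550.

Clauset, A., Shalizi, C.R., Newman, M.E.J. (2009). Power-law distributions in empirical data. *SIAM Rev.* 51, 661–703.

Deheuvels, P., Haeusler, E., Mason, D.M. (1988). Almost sure convergence of the Hill estimator. *Math. Proc. Cambridge Philos. Soc.* 104, 371–381.

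Dekking, F.M., Host, B. (1991). Limit distributions for minimal displacement of branching random walks. *Probab. Theory Related Fields* 90, 403–426.

Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *Séminaire Brelot–Choquet–Deny* 4, exposé 5.

Dereich, S., Mörters, P. (2009). Random networks with sublinear preferential attachment: degree evolutions. *Electron. J. Probab.* 14, 1222–1267.

Hall, P., Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hill, B.M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* 3, 1163–1174.

Krapivsky, P.L., Redner, S. (2001). Organization of growing random networks. *Phys. Rev. E* 63, 066123.

Mason, D.M. (1982). Laws of large numbers for sums of extreme values. *Ann. Probab.* 10, 754–764.

Matsui, M., Mikosch, T., Tafakori, L. (2013). Estimation of the tail index for lattice-valued sequences. *Extremes* 16, 429–455.

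Nerman, O. (1981). On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57, 365–395.

Rudas, A., Tóth, B., Valkó, B. (2007). Random trees and general branching processes. *Random Structures Algorithms* 31, 186–202.

Wang, T. (2026a). Work on asymptotic normality of the Hill estimator under preferential attachment, as cited and summarized in Wang (2026b).

Wang, T. (2026b). Automatic threshold selection leaves finite-degree bias in network power-law fits. arXiv:2611.16817.

Wang, T., Resnick, S.I. (2017). Consistency of Hill estimators in a linear preferential attachment model. arXiv:1711.05911. Published in *Extremes* 22 (2019), 1–28.

Wang, T., Resnick, S.I. (2020). Degree growth rates and index estimation in a directed preferential attachment model. *Stochastic Process. Appl.* 130, 878–906.
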